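\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Higher-order obstructions to embedding a component of a link map in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
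Lightfoot showed that Li's invariant $\omega$, the secondary obstruction to embedding a component of a link map $S^2\cup S^2\to S^4$, is determined by Kirk's invariant $\sigma$. We compute the obstructions of all orders. They take values alternately in $\Z_2$ and $\Z$, and together they detect every nontrivial link map on which $\omega$ is defined. More generally, for any set of trees we decide, in terms of $\sigma$, whether one component can be given a Whitney tower with those trees in the complement of the other. In particular, a tower of height $2.5$ on one component forces a link map to be link nullhomotopic.
\end{abstract}

\section{Introduction}

A map $f:S^2_+\cup S^2_-\to S^4$ whose restrictions $f_+$ and $f_-$ have disjoint images is called a link map. Up to homotopy through such maps (link homotopy), they form an abelian group $LM^4_{2,2}$ under connected sum. The first nonzero element was found by Fenn and Rolfsen \cite{FR}. Kirk \cite{Ki} showed that the group has infinite rank by means of a pair of polynomials $\sigma(f)=(\sigma_+(f),\sigma_-(f))$, where $\sigma_\pm(f)$ counts the double points of $f_\pm$ in the complement of the other component.

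Suppose one tries to embed $f_-$ by a link homotopy. The first obstruction is $\sigma_-(f)$. If it vanishes, one can arrange that the double points of $f_-$ are paired by Whitney disks missing $f_+$. Li \cite{Li} extracted a second obstruction $\omega_-(f)\in\Z_2$ from the points where $f_-$ crosses these disks, and Lightfoot \cite{L2} computed it: if $\sigma_-(f)=0$ and $\sigma_+(f)=\sum_j a_j(s^j-1)$, then
\begin{equation}\label{eq:lightfoot}
\omega_-(f)=\sum_{j\equiv 2\ (\mathrm{mod}\ 4)}a_j \mod 2 .
\end{equation}
Schneiderman and Teichner \cite{ST3} later proved that $\sigma$ is injective, and deduced that $f_-$ can be embedded only if $f$ is link nullhomotopic.

These results leave a subgroup of infinite rank on which both obstructions vanish, although $f_-$ cannot be embedded for any of its nonzero elements. The classification does not say how long one can go on adding Whitney disks to such a link map, or what finally prevents it. We answer both questions.

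Iterated Whitney disks form a \emph{Whitney tower}; see Section \ref{sec:towers}. We say that $f$ \emph{admits} a tower of a given kind if it is link homotopic to a link map $g$ such that $g_-$ supports such a tower in $S^4\setminus g(S^2_+)$. To a tower $\cW$ of order $n$ we attach, in Section \ref{sec:invariants}, a weighted count $\omega_n(\cW)$ of its unpaired intersections. It lies in $\Z_2$ for odd $n$ and in $\Z$ for even $n$, and $\omega_1$ is Li's invariant $\omega_-$.

Put $z=2-s-s^{-1}$. Following \cite{ST3}, we symmetrize Kirk's invariant:
\[
\beta_\pm(f)=\sigma_\pm(f)(s)+\sigma_\pm(f)(s^{-1}),\qquad \beta_+(f)=\sum_{k\ge1}b_kz^k .
\]
Define ideals $\fa_1\supset\fa_2\supset\cdots\supset\fa_\infty$ of $\Z[z]$ by
\[
\fa_{2k-1}=(z^{k+1}),\qquad \fa_{2k}=(2z^{k+1},z^{k+2}),\qquad \fa_\infty=0 .
\]

\begin{theorem}\label{thm:main}
Let $f$ be a link map and let $n\geq1$.
\begin{enumerate}
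\item The link map $f$ admits a Whitney tower of order $n$ if and only if $\sigma_-(f)=0$ and $\beta_+(f)\in\fa_n$. In that case it admits one with just two unpaired intersection points.
\item Every tower $\cW$ of order $n$ admitted by $f$ satisfies
\[
\omega_n(\cW)=\begin{cases} b_{k+1}\bmod 2&\text{if }n=2k-1,\\[2pt] (-1)^k\,b_{k+1}/2&\text{if }n=2k.\end{cases}
\]
\end{enumerate}
\end{theorem}

We have $b_2=\sum_j a_jj^2(j^2-1)/12$, and $j^2(j^2-1)/12$ is odd exactly when $j\equiv2$ modulo $4$. So \eqref{eq:lightfoot} is the case $n=1$ of (ii). Our proof does not assume it.

\begin{corollary}\label{cor:filtration}
The classes admitting a tower of order $n\geq 1$ form a subgroup $\cF_n$ of $LM^4_{2,2}$. The invariant $\omega_n$ maps $\cF_n/\cF_{n+1}$ isomorphically onto $\Z_2$ for odd $n$ and onto $\Z$ for even $n$. Moreover, $\bigcap_n\cF_n=0$.
\end{corollary}

A tower carries more information than its order. Each unpaired intersection determines a unitrivalent tree, and each unframed Whitney disk determines a \emph{twisted} tree $J^\infty$. Let $t_n$ be the tree with $n$ trivalent vertices, all lying on one path. Let $C_k$ be the rooted tree of the left-normed bracket of $k$ letters. Define the \emph{depth} of a tree with at least one trivalent vertex by
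\[
d(t_n)=n,\qquad d(C_k^\infty)=2k-3,\qquad d(t)=\infty\ \text{ for all other }t.
\]

\begin{theorem}\label{thm:trees}
Let $\cT$ be any nonempty set of trees, twisted or not, each having a trivalent vertex. Let $d$ be the least depth of a member of $\cT$. A link map $f$ admits a Whitney tower all of whose trees lie in $\cT$ if and only if $\sigma_-(f)=0$ and $\beta_+(f)\in\fa_d$.
\end{theorem}

It follows that the filtration by height \cite{COT}, unlike the filtration by order, terminates.

\begin{corollary}\label{cor:height}
A link map $f$ admits a Whitney tower of height $2$ if and only if $\sigma_-(f)=0$ and $\omega_-(f)=0$. It admits one of height $2.5$ if and only if it is link nullhomotopic.
\end{corollary}

For $n\le2$, the equivalence in Theorem \ref{thm:main}(i) follows from \cite{L1,L2,ST1}. The other closely related work concerns classical knots and links. Conant, Schneiderman and Teichner compute Milnor's and Cochran's invariants from Whitney towers in the 4-ball \cite{CST2,CST3}, and our invariants of odd order are analogous to their higher-order Sato--Levine invariants \cite{CST1}. Cha, Orr and Powell \cite{COP} use a tower of order two to compute equivariant intersections in the exterior of an immersed disk. We take from \cite{L2} the idea of building generators out of linking tori, and from Traldi \cite{Tr} and Levine \cite{Le} the idea of reading longitudes in a completed Alexander module. The injectivity theorem of \cite{ST3} is used in the ``if'' directions of our two theorems. We treat two components only, and we do not decide whether one unpaired intersection point can replace the two in Theorem \ref{thm:main}(i).

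Section \ref{sec:prelims} recalls Whitney towers and defines $\omega_n$. The theorems and corollaries are proved in Section \ref{sec:proof}, which opens with an outline. A lemma on iterated Bing doubles is proved in the appendix.

\section{Preliminaries}\label{sec:prelims}

Manifolds are smooth and oriented, and maps of surfaces are in general position. We write $X_\pm=S^4\setminus f(S^2_\pm)$ and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Intersection numbers in infinite cyclic covers}

Let $\Lambda=\Z[s,s^{-1}]$, with involution $\bar s=s^{-1}$, and put $h=1-s$. Then
\[
z=h\bar h=h+\bar h,\qquad h^2=-sz .
\]
The involution extends to the completion $R=\Z[[h]]$. For $\rho\in R$, let $\rho(1)\in\Z$ be its residue modulo $h$, and let $\Tr\rho=\rho+\bar\rho$.

\begin{lemma}\label{lem:trace}
Let $n,k\geq 1$.
\begin{enumerate}
\item $\Tr(h^{n+2}\Lambda)=\fa_n$.
\item If $\rho\in R$, then $\Tr(h^{2k+1}\rho)\equiv cz^{k+1}$ modulo $h^{2k+3}$, for an integer $c$ of the same parity as $\rho(1)$.
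\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda=\Z[z]\oplus h\Z[z]$ and $h\Lambda=z\Z[z]\oplus h\Z[z]$. As $\Tr1=2$ and $\Tr h=z$, this gives $\Tr\Lambda=(2,z)$ and $\Tr(h\Lambda)=(z)$. Now (i) follows from $h^2\Lambda=z\Lambda$. For (ii), write $h^{2k+1}\rho\equiv z^k(c_0h+c_1z)$ modulo $h^{2k+3}$, with integers $c_0=(-1)^k\rho(1)$ and $c_1$. Then $c=c_0+2c_1$.
\end{proof}

Let $Y$ be a compact connected manifold with an epimorphism $\phi:\pi_1(Y)\to\langle s\rangle$. Homology with coefficients in $\Lambda$ is that of the associated cover, and $C_*(Y;R)=R\otimes_\Lambda C_*(Y;\Lambda)$. A based loop $a$ lifts to a 1-chain $\tilde a$, which is a cycle if $\phi(a)=1$. Modulo boundaries,
\begin{equation}\label{eq:fox}
\widetilde{ab}=\tilde a+\phi(a)\tilde b,\qquad
\widetilde{[a,b]}=(1-\phi(b))\,\tilde a-(1-\phi(a))\,\tilde b .
\end{equation}
If $Y$ has dimension four, intersections in the cover define a pairing
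\[
\lambda:H_2(Y,\partial Y;R)\times H_2(Y;R)\to R,
\]
and likewise over $\Lambda$. It is linear in the first variable and conjugate-linear in the second. It induces a hermitian form on $H_2(Y;R)$, and modulo $h$ it is the ordinary intersection number.

\subsection{Whitney towers}\label{sec:towers}

We follow \cite{ST2,CST1}. A Whitney tower on $f_-$ in $X_+$ is obtained from the immersion $f_-$ by adding finitely many immersed Whitney disks in $X_+$. Each pairs two intersection points of surfaces already present, and their boundaries are disjointly embedded.

Every surface in the tower has a rooted tree, written as a bracket. That of $f_-$ is a single edge $\bullet$, and a disk pairing intersections of surfaces with trees $J$ and $K$ has tree $(J,K)$. Thus $C_1=\bullet$ and $C_{k+1}=(C_k,\bullet)$. The \emph{trees of the tower} are of two kinds. An unpaired intersection of surfaces with trees $J$ and $K$ contributes the unrooted tree $\langle J,K\rangle$ obtained by joining the roots. An unframed Whitney disk with tree $J$ contributes the twisted tree $J^\infty$, whose root is not counted as a leaf.

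The \emph{order} of a tree is its number of trivalent vertices. A tower has order $n$ if its disks are framed and its trees have order at least $n$. In a tower of \emph{height} $2$, all double points of $f_-$ are paired by framed disks whose interiors miss $f_-$. For height $2.5$, the intersections among these disks are in turn paired by framed disks missing $f_-$.

For $t=\langle J,K\rangle$, let $L(t)$ denote a link obtained from the Hopf link by iterated untwisted Bing doubling, following $J$ on one component and $K$ on the other. By the symmetry of the Borromean rings it depends only on the unrooted tree $t$. For $t=J^\infty$, start instead with an unknot and double according to $J$, using the framing $\pm1$ at the first step. All orientations and mirror images are allowed. The components of $L(t)$ correspond to the leaves of $t$. We need the following standard facts on splitting and realizing towers; see \cite{ST2}, \cite[Sections 2 and 3]{CST1} and \cite{CST2}.

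\begin{lemma}\label{lem:split}
Let $\cW$ be a Whitney tower on $f_-$ in $X_+$. After finger moves and Whitney moves in a neighborhood of $\cW$, there are disjoint 4-balls in $X_+$ outside which $f_-$ is embedded. There is one ball for each unpaired intersection, and there are $|e|$ balls for each Whitney disk of twisting $e$. The preimage of a ball $B$ with tree $t$ is a union of disjoint disks, whose boundaries map to a link $L(t)\subset\partial B$.

Conversely, for $t=\langle J,K\rangle$ or $J^\infty$, the link $L(t)$ bounds disks in the 4-ball supporting a tower with exactly one tree. It comes from an intersection of surfaces with trees $J$ and $K$, or from a $(\pm1)$-twisted disk with tree $J$, respectively. \qed
\end{lemma}

From now on we assume that towers have been split in this way. The part of $f(S^2_-)$ outside the balls is then an embedded, connected, planar surface, which we call $P$.

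\subsection{The link homotopy invariants}\label{sec:invariants}

For a double point $p$ of $f_+$, let $n(p)$ be the linking number with $f_-$ of a loop on $f_+$ that changes sheets only at $p$. Kirk's invariant is $\sigma_+(f)=\sum_p\sign(p)(s^{|n(p)|}-1)$, and $\sigma_-(f)$ is defined symmetrically. Let $\phi$ be given by linking number with $f_-$. Counting intersections of $f_+$ with a parallel copy gives
\begin{equation}\label{eq:wall}
\beta_+(f)=\lambda(f_+,f_+),
\end{equation}
and this may be computed in any codimension zero submanifold of $X_-$ containing $f(S^2_+)$.

\begin{theorem}[Kirk \cite{Ki}, Schneiderman--Teichner \cite{ST3}]\label{thm:ST}
The map $(\beta_+,\beta_-):LM^4_{2,2}\to z\Z[z]\oplus z\Z[z]$ is an injective homomorphism. Its image consists of the pairs whose coefficients of $z$ add up to zero. \qed
\end{theorem}

Let $L_i$ and $L_j$ be components of the link in the boundary of a ball $B$. Let $\gamma_{ij}$ be a loop that crosses $B$ from $L_i$ to $L_j$ and returns along $P$, and put $x_{ij}=\lk(\gamma_{ij},f_+)$. This is well defined because $B$ and $S^2_-$ are simply connected.

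Suppose that $B$ has tree $t_n$, and put $r=n+2$. Number the leaves $1,\dots,r$ in their order along the tree, so that $\{1,2\}$ and $\{r-1,r\}$ are the pairs at its ends. Let $\epsilon_B=\pm1$ be the Milnor invariant $\bar\mu(1\,2\cdots r)$ of the link in $\partial B$. Define
\[
w(B)=\begin{cases}
x_{12}+x_{12}x_{23}+x_{23}\bmod2&\text{if }n=1,\\
x_{12}\,x_{r-1,r}\bmod 2&\text{if $n\geq3$ is odd},\\
\epsilon_B\,x_{12}\,x_{r-1,r}&\text{if $n$ is even}.
\end{cases}
\]
For a tower $\cW$ of order $n$, let $\omega_n(\cW)$ be the sum of $w(B)$ over the balls with tree $t_n$. Theorem \ref{thm:main} shows that the sum is independent of all choices.

When $n=1$, these balls correspond to the points where $f_-$ crosses the Whitney disks that pair its double points. If the third leaf is the crossing sheet, then $x_{12}$ and $x_{23}$ are, up to sign, the two linking numbers in Li's definition (see \cite[Section 2.2]{L2}). Hence $\omega_1=\omega_-$.

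\subsection{Longitudes of iterated Bing doubles}

Let $t$ have positive order, let $E$ be the exterior of $L(t)=L_1\cup\dots\cup L_r$, and let $\phi$ send every positive meridian to $s$. The longitudes $\ell_i$ lie in the kernel of $\phi$. We call certain leaves \emph{active}, and give each active leaf an \emph{exponent} $e$ and an \emph{opposite pair} of leaves.

\begin{itemize}
\item If $t=t_n$, the active leaves are $1,2,r-1,r$, and $e=n$. The pair opposite to $i$ is the end pair not containing $i$. For $n=1$ this means the other two leaves.
\item If $t=C_k^\infty$, the active leaves are the two leaves $1,2$ of the innermost bracket, and $e=2k-2$. The opposite pair is $\{1,2\}$ itself.
\item No other tree has an active leaf.
\end{itemize}

The symbol $m_j$ always denotes a based positive meridian of $L_j$.

\begin{lemma}\label{lem:bing}
The following hold.
\begin{enumerate}
\item If $i$ is not active, then $\tilde\ell_i=0$ in $H_1(E;\Lambda)$.
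\item If $i$ is active with opposite pair $\{j,j'\}$, there are a simple closed curve $\delta\subset\Int E$ representing some $m_jm_{j'}^{-1}$, a unit $u\in\Lambda$, and a chain $F\in C_2(E;\Lambda)$ with
\[
\partial F=\tilde\ell_i-uh^e\tilde\delta .
\]
If $t=t_n$, $i=r$ and $(j,j')=(1,2)$, then $u(1)=\bar\mu(1\,2\cdots r)$.
\item If $t=t_n$, we may assume in \textup{(ii)} that $\delta$ has a pushoff $\delta^+$ which misses $F$ and satisfies $\lk(\delta,\delta^+)=\pm1$.
\item If $(j,j')=(1,2)$ in \textup{(ii)}, there are further meridians $m_3,\dots,m_r$ such that the relations $m_1=m_2=\dots=m_r$ make $\pi_1(E)$ infinite cyclic.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:trees}}\label{sec:proof}

The sphere $f_+$ lies in the exterior $X$ of the whole tower, so $\beta_+(f)$ is a value of the intersection form of $X$. In Section \ref{sec:form} we find generators of $H_2(X;R)$ and read the leading terms of the form from the longitudes of the links $L(t)$. In Section \ref{sec:relate} this yields the necessary conditions and the formula for $\omega_n$. In Section \ref{sec:model} we construct towers in whose exteriors the permitted values are attained by 2-spheres. Theorem \ref{thm:ST} then transfers these towers to arbitrary link maps.

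\subsection{The exterior of a Whitney tower}\label{sec:form}

Fix a split tower whose trees have positive order. Let $N\subset X_+$ be the union of its balls with a thin tubular neighborhood of $P$, and put $X=S^4\setminus\Int N$. Then $\partial X$ is the union of $P\times S^1$ and the exteriors $E$ of the links $L(t)$. We let $i$ range over the components of all these links. Let $T_i\subset\partial X$ be the torus around $L_i$, oriented by the pair $(m_i,\ell_i)$.

\begin{lemma}\label{lem:homology}
The group $H_2(X)$ is generated by the $T_i$, and the tori belonging to any one ball add up to zero. If $y=\sum y_iT_i$, then $\lk(\gamma_{ij},y)=\pm(y_i-y_j)$, with a sign depending only on orientation conventions. Furthermore, $H_1(X;R)=0$, and any classes reducing to the $T_i$ modulo $h$ generate $H_2(X;R)$.
\end{lemma}

\begin{proof}
Up to homotopy, $N$ is a 2-sphere in which one finite set has been identified to a point for each ball. In particular the loops $\gamma_{ij}$ generate $H_1(N)$. By Alexander duality, $H_1(X)\cong\Z$ is generated by a meridian $m$, $H_3(X)=0$, and linking identifies $H_2(X)$ with $\operatorname{Hom}(H_1(N),\Z)$. The torus $T_i$ bounds a solid torus in $\partial B$, which a loop $\gamma_{jl}$ crosses only where it enters or leaves $B$ through $L_i$. This proves the first two assertions.

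The complex $C=C_*(X,m;R)$ may be taken finite and free, and $C/hC$ has homology only in degree $2$. By the long exact sequence for multiplication by $h$, this multiplication is onto on $H_q(C)$ for $q\ne2$. These modules therefore vanish by Nakayama's lemma, and then $H_2(C)/hH_2(C)=H_2(X)$. The circle $m$ has connected and contractible preimage in the cover, so $H_q(C)=H_q(X;R)$ for $q\geq1$. A second use of Nakayama's lemma finishes the proof.
\end{proof}

For $y\in H_2(X;R)$ we write $\sum y_iT_i$ for its reduction modulo $h$.

\begin{proposition}\label{prop:form}
There are classes $v_i\in H_2(X;R)$ reducing to $T_i$ with the following properties.
\begin{enumerate}
\item If $i$ is not active, then $\lambda(v_i,y)=0$ for all $y\in H_2(X;R)$.
\item If $i$ is active, with $e,u,j,j'$ as in Lemma \ref{lem:bing}, then for all $y$
\[
\lambda(v_i,y)\equiv u(1)\,(y_j-y_{j'})\,h^{e+2}\mod h^{e+3}.
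\]
\item If $i$ is an active leaf of $t_n$, then $\lambda(v_i,v_i)=z^{n+1}\rho$ for some $\rho\in R$ with $\rho(1)=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The 2-cell of $T_i$ is attached along $[m_i,\ell_i]$. By \eqref{eq:fox}, its lift satisfies $\partial\tilde T_i=-h\tilde\ell_i$.

If $i$ is not active, choose a chain $F$ in $E$ with $\partial F=\tilde\ell_i$, and put $v_i=\tilde T_i+hF$. This cycle lies in $\partial X$, which gives (i).

Now let $i$ be active. Since $P$ is connected, we have $m_{j'}=gm_jg^{-1}$ in $\pi_1(\partial X)$ for a loop $g$ that is homotopic in $N$ to $\gamma_{jj'}$. After multiplying $g$ by a power of $m_j$, we may assume $\phi(g)=1$. By \eqref{eq:fox},
\[
\tilde\delta=\tilde m_j-\tilde m_{j'}=-h\tilde g\quad\text{in }H_1(\partial X;\Lambda).
\]
By Lemma \ref{lem:homology}, $\tilde g$ bounds a chain $A\in C_2(X;R)$. So $\tilde\delta$ bounds $D=D_0-hA$ for some chain $D_0$ in $\partial X$. With $F$ as in Lemma \ref{lem:bing}, put
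\begin{equation}\label{eq:v}
v_i=\tilde T_i+hF+uh^{e+1}D .
\end{equation}
This is a cycle reducing to $T_i$, and its image in $H_2(X,\partial X;R)$ is $-uh^{e+2}A$. Modulo $h$, the number $\lambda(A,y)$ is the linking number of $g$ and $y$. By Lemma \ref{lem:homology}, (ii) therefore holds up to a factor $c=\pm1$ that depends only on conventions.

To find $c$, apply the same argument to the Fenn--Rolfsen link map, using small balls around the double points $p$ of $f_-$. The links are now Hopf links. Replace $\ell_2$ by the parallel $(m_1m_2^{-1})^{\sign(p)}$, which lies in the kernel of $\phi$, and similarly for $\ell_1$. Then $e=0$ and $u=\sign(p)$, and modulo $h^3$ we obtain
\[
\beta_+(f)\equiv-ch^2\sum_p\sign(p)\,n(p)^2\equiv cz\sum_p\sign(p)\,n(p)^2 .
\]
Directly from the definition, $\beta_-(f)\equiv-z\sum_p\sign(p)\,n(p)^2$. The sum is $\pm1$ for this link map, so Theorem \ref{thm:ST} gives $c=1$.

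For (iii), write $v_i=Z+\kappa D$, where $Z=\tilde T_i+hF$ and $\kappa=uh^{n+1}$. By Lemma \ref{lem:bing}(iii), the curve $\delta^+$ misses $Z$. Take a collar $\partial X\times[0,1]$ with $\partial X=\partial X\times0$, and let $X'$ be the closure of its complement. Let $A_0$ be a lift of the annulus between $\delta$ and $\delta^+$. Then $v_i$ is represented by each of the cycles
\[
Z\times1+\kappa D_1,\qquad Z\times0+\kappa\bigl(A_0\times0+\tilde\delta^+\times[0,1]+D_2\bigr).
\]
Here $D_1$ and $D_2$ are copies of $D$ pushed into $X'$, meeting $\partial X'$ only along $\delta\times1$ and $\delta^+\times1$, respectively. The two cycles meet only in $D_1\cap D_2$. Hence $\lambda(v_i,v_i)=\kappa\bar\kappa\rho=z^{n+1}\rho$, where $\rho$ is the equivariant intersection number of $D_1$ and $D_2$. Reduce these two chains modulo $h$ and extend them across the collar. They become chains in the 4-ball $S^4\setminus\Int B$ bounded by $\delta$ and $\delta^+$. Thus $\rho(1)=\pm\lk(\delta,\delta^+)=\pm1$.
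\end{proof}

\subsection{Relating $\sigma_+$ and $\omega_n$}\label{sec:relate}

\begin{proposition}\label{prop:necessary}
Suppose that $f_-$ supports a tower $\cW$ in $X_+$ whose trees have positive order and depth at least $n$, where $1\leq n\leq\infty$. Then $\sigma_-(f)=0$ and $\beta_+(f)\in\fa_n$. If $\cW$ has order $n$, then the formula of Theorem \ref{thm:main}\textup{(ii)} holds.
\end{proposition}

\begin{proof}
Every double point of $f_-$ is paired by a Whitney disk in $X_+$. Paired points have opposite signs and the same value of $|n(p)|$, so $\sigma_-(f)=0$.

By Lemma \ref{lem:homology}, we can write $f_+=\sum c_iv_i$ in $H_2(X;R)$. Put $y_i=c_i(1)$ and $y=\sum y_iT_i$. Then $x_{ij}=y_i-y_j$, up to an overall sign that does not affect $w(B)$. If $n=\infty$, no leaf is active, so $\lambda$ vanishes and $\beta_+(f)=0$ by \eqref{eq:wall}.

Let $n$ be finite. Every active leaf has exponent $e\geq n$. Equality holds only for leaves of $t_n$, because the exponent of $C_k^\infty$ exceeds its depth. By Proposition \ref{prop:form}, all values of $\lambda$ on $H_2(X;R)$ are divisible by $h^{n+2}$. Dividing by $h^{n+2}$ and reducing modulo $h$ gives a $(-1)^n$-symmetric integral form $\theta$ on $H_2(X)$. Tori of different balls are orthogonal under $\theta$, and $\theta(T_i,\cdot)=0$ unless $i$ is an active leaf of $t_n$.

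\emph{Suppose that $n=2k$.} Consider a ball $B$ with tree $t_n$, and let $y'\in H_2(X)$ be arbitrary. By Proposition \ref{prop:form}(ii) and Lemma \ref{lem:bing}(ii),
\begin{align*}
\theta(T_r,y')&=\epsilon_B(y'_1-y'_2),&\theta(T_{r-1},y')&=\pm(y'_1-y'_2),\\
\theta(T_1,y')&=\pm(y'_r-y'_{r-1}),&\theta(T_2,y')&=\pm(y'_r-y'_{r-1}).
\end{align*}
These four functionals add up to zero, since $T_1+\dots+T_r=0$. Hence $\theta(T_{r-1},\cdot)=-\theta(T_r,\cdot)$ and $\theta(T_2,\cdot)=-\theta(T_1,\cdot)$. By symmetry, $\theta(T_1,T_r)=\epsilon_B$. This determines all the signs, and $B$ contributes $2\epsilon_B(y_1-y_2)(y_r-y_{r-1})=-2w(B)$ to $\theta(y,y)$. Since $h^{2k+2}=(-s)^{k+1}z^{k+1}$, we conclude that $b_1=\dots=b_k=0$ and
\[
b_{k+1}=(-1)^{k+1}\theta(y,y)=2(-1)^k\sum_Bw(B),
\]
where $B$ ranges over the balls with tree $t_n$. This proves both claims for even $n$.

\emph{Suppose that $n=2k-1$.} The polynomial $\beta_+(f)\in\Z[z]$ is divisible by $h^{2k+1}$, hence by $z^{k+1}$. So it lies in $\fa_n$. Now assume that $\cW$ has order $n$, and expand
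\[
\beta_+(f)=\sum_ic_i\bar c_i\,\lambda(v_i,v_i)+\sum_{i<j}\Tr\bigl(c_i\bar c_j\,\lambda(v_i,v_j)\bigr).
\]
By Lemma \ref{lem:trace}(ii), the second sum contributes $\sum_{i<j}y_iy_j\,\theta(T_i,T_j)$ to $b_{k+1}$ modulo $2$. In the first sum only the active leaves of trees $t_{n'}$ with $n'\geq n$ matter. By Proposition \ref{prop:form}(iii), such a term is divisible by $z^{k+2}$ unless $n'=n=1$, in which case it contributes $y_i$ modulo $2$.

Let $B$ have tree $t_n$. If $n\geq3$ and $i<j$, then $\theta(T_i,T_j)$ is odd exactly when $i\in\{1,2\}$ and $j\in\{r-1,r\}$. So $B$ contributes $(y_1+y_2)(y_{r-1}+y_r)\equiv w(B)$. If $n=1$, then $\theta(T_i,T_j)$ is odd for all $i\neq j$, and $B$ contributes
\[
y_1+y_2+y_3+y_1y_2+y_1y_3+y_2y_3\equiv w(B)\mod2 .
\]
In both cases $b_{k+1}\equiv\omega_n(\cW)$ modulo $2$.
\end{proof}

\subsection{A model link map}\label{sec:model}

Leading terms do not suffice for the converse, since Theorem \ref{thm:ST} requires $\beta_+$ to be realized exactly. We therefore construct an exterior in which one off-diagonal value of $\lambda$ is known exactly. The sphere $S$ below plays the part of the Whitney sphere of \cite{ST3}.

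\begin{proposition}\label{prop:model}
Let $t$ be a tree of finite depth $d$. Every element of $\fa_d$ equals $\beta_+(g)$ for a link map $g$ such that $g_-$ supports a tower in $S^4\setminus g(S^2_+)$ all of whose trees equal $t$. If $t=\langle J,K\rangle$, the tower may be taken to have exactly two unpaired intersections, each between surfaces with trees $J$ and $K$.
\end{proposition}

\begin{proof}
Let $L=L(t)$. Put $i=r$ if $t=t_n$, and $i=1$ if $t=C_k^\infty$. Then $i$ is active with opposite pair $\{1,2\}$. Take $e,u,\delta,F$ and $m_1,\dots,m_r$ from Lemma \ref{lem:bing}.

Write $S^4=B\cup(S^3\times[0,1])\cup B'$. Cap off $L\times[0,1]$ in $B$ with the disks of Lemma \ref{lem:split}, and in $B'$ with their mirror images. This gives $r$ spheres supporting a tower with two trees, both equal to $t$. For $j=2,\dots,r$, let $\alpha_j$ be an arc in $S^3\times(0,1)$ from the first sphere to the $j$th, following the basing paths of $m_1$ and $m_j$. Choose these arcs disjoint. Join the spheres by thin tubes along them, respecting orientations, and call the resulting sphere $g_-$.

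Let $X$ be the exterior of $B\cup B'\cup g(S^2_-)$, as in Section \ref{sec:form}. By van Kampen's theorem, the tube along $\alpha_j$ adds the relation $m_1=m_j$ to $\pi_1(E)$. So $\pi_1(X)\cong\Z$ by Lemma \ref{lem:bing}(iv), and $\pi_2(X)\cong H_2(X;\Lambda)$ by the Hurewicz theorem. Every $y\in H_2(X;\Lambda)$ is therefore represented by a sphere $g_+$ missing the tower, and $g=(g_+,g_-)$ is a link map with $\beta_+(g)=\lambda(y,y)$.

Near $\alpha_2$ choose coordinates $(w,\xi,\eta)\in\mathbb R^2\times\mathbb R\times\mathbb R$ in which the two sheets are the oppositely oriented planes $\xi=\pm1$, $\eta=0$. Their disks $|w|<\varepsilon$ are replaced by the tube $|w|=\varepsilon$, $|\xi|\leq1$, $\eta=0$. Consider the square and the sphere
\[
\Delta=\{w=0,\ |\xi|\leq2,\ |\eta|\leq2\},\qquad S=\{\xi=0,\ |w|^2+\eta^2=4\varepsilon^2\}.
\]
Both miss $g_-$. They meet in the two points $w=0$, $\xi=0$, $\eta=\pm2\varepsilon$, with opposite signs. A loop running from one point to the other in $\Delta$ and back in $S$ bounds a half-disk that meets the tube once. So the equivariant intersection number of $\Delta$ and $S$ is a unit times $h$. Also $\lambda(S,S)=0$, since $S$ has a disjoint parallel copy.

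The curve $\partial\Delta$ represents $m_1m_2^{-1}$, so it is homotopic in $E\times[0,1]$ to $\delta\times0$. By general position the homotopy misses the arcs $\alpha_j$. Taking the tubes thin enough, we may assume that it misses them and $S$. Together with $\Delta$ it gives a chain $D\in C_2(X;\Lambda)$ bounded by $\tilde\delta$. Define $v\in H_2(X;\Lambda)$ by formula \eqref{eq:v}, using this $D$ and placing $\tilde T_i$ and $F$ in $E\times0$. Then $\lambda(v,S)=u'h^{e+2}$ for a unit $u'$ of $\Lambda$. For $q\in\Lambda$,
\[
\lambda(v+qS,v+qS)=\lambda(v,v)+\Tr(\bar q\,u'h^{e+2}).
\]
By Lemma \ref{lem:trace}(i), these values fill the coset $\lambda(v,v)+\fa_e$.

If $t=t_n$, then $e=d=n$, and $\lambda(v,v)\in\fa_n$ by Proposition \ref{prop:necessary}. So the coset is $\fa_n$, as required.

If $t=C_k^\infty$, then $e=2k-2$ and $\fa_d=(z^k)$. By Proposition \ref{prop:form}, all values of $\lambda$ are divisible by $h^{2k}$, and $\lambda(v_1,v_1)\equiv\pm z^k$ modulo $h^{2k+1}$. The class $v$ also reduces to $T_1$, so $\lambda(v,v)$ satisfies the same congruence. We have thus realized the nontrivial coset of the index two subgroup $\fa_e\subset\fa_d$. Any other element of $\fa_d$ is a sum of two elements of that coset. It is realized by the connected sum of two such link maps, formed away from their Whitney disks.
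\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:trees}]
The conditions in Theorem \ref{thm:trees} are necessary by Proposition \ref{prop:necessary}. Suppose that they hold. If $d=\infty$, then $f$ is link nullhomotopic by Theorem \ref{thm:ST}, so it admits a tower with no trees. Otherwise, apply Proposition \ref{prop:model} to a member of $\cT$ of depth $d$. This gives a link map $g$ with the required tower and with $\beta_+(g)=\beta_+(f)$. By Proposition \ref{prop:necessary}, $\sigma_-(g)=0$. So $f$ is link homotopic to $g$ by Theorem \ref{thm:ST}.

Theorem \ref{thm:main}(i) is the case where $\cT$ consists of all untwisted trees of order at least $n$. The model for $t_n$ has two unpaired intersections. Theorem \ref{thm:main}(ii) is part of Proposition \ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:filtration} and \ref{cor:height}]
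By Theorems \ref{thm:main}(i) and \ref{thm:ST}, $\beta_+$ identifies $\cF_n$ with $\fa_n$. Corollary \ref{cor:filtration} now follows from Theorem \ref{thm:main}(ii).

All trees of a tower of height $2$ equal $t_2$. Conversely, the model for $t_2=\langle C_2,C_2\rangle$ has height $2$. If $\sigma_-(f)=0$, then $b_1=0$, so $\beta_+(f)\in\fa_2$ exactly when $b_2$ is even, that is, when $\omega_-(f)=0$. Finally, the trees of a tower of height $2.5$ are $\langle(C_2,C_2),C_2\rangle$ and $\langle(C_2,C_2),(C_2,C_2)\rangle$. Both have infinite depth, so such a tower forces $\sigma(f)=(0,0)$, and Theorem \ref{thm:ST} applies. The converse is immediate.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{lem:bing}}\label{app}

We use the standard description of Bing doubles by commutators; compare \cite{Co}. Let $V$ be a solid torus, and let $Q$ be the exterior in $V$ of the Bing double of its core. Then $Q$ is the exterior of the Borromean rings. The meridian $\mu$ of $V$ is the longitude of the third ring, and the longitude of $V$ is the meridian of that ring.

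There is a meridian disk of $V$ that meets one component of the Bing double twice and misses the other. Tubing it along half of the first component gives a punctured torus $\Gamma\subset Q$ with boundary $\mu$. The surface $\Gamma$ carries dual simple closed curves $a$ and $b$ that bound disks in $V$ on opposite sides of $\Gamma$. Up to orientation they are meridians of the two components. We have $\mu=[a,b]$ in $\pi_1(\Gamma)$, and $\pi_1(Q)$ is generated by $a$, $b$ and the longitude of $V$. By symmetry, the longitude of each Borromean ring is a commutator of meridians of the other two.

The exterior $E$ contains one copy of $Q$ for each trivalent vertex of $t$. Adjacent copies are glued along a torus so as to exchange meridian and longitude. If $t=J^\infty$, there is also a solid torus attached at the root. In it, the meridian of the corresponding ring is homotopic to the longitude of that ring or to its inverse.

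\begin{proof}[Proof of Lemma \ref{lem:bing}]
Put $\hat t=t$ if $t$ is untwisted, and $\hat t=\langle J,J\rangle$ if $t=J^\infty$. Let $K$ be the tree $\hat t$, rooted at the leaf $i$. Then $K$ is left-normed exactly when $i$ is active, and in that case $K=C_{e+1}$.

To each branch $K'$ of $K$ assign a curve $c_{K'}$. If $K'$ is a leaf, this is a meridian of the corresponding component. Otherwise it is the longitude of the ring through which the root edge of $K'$ enters its first copy of $Q$. In the twisted case, both copies of $J$ are traced through the same pieces of $E$. Then $c_K=\ell_i$. By the description above, $c_{(K',K'')}$ is a commutator of conjugates of $c_{K'}^{\pm1}$ and $c_{K''}^{\pm1}$. In particular $\phi(c_{K'})=1$ unless $K'$ is a leaf. By \eqref{eq:fox}, the following holds up to a unit in the homology of the relevant copy of $Q$:
\[
\tilde c_{(K',K'')}=\begin{cases}
0&\text{if neither $K'$ nor $K''$ is a leaf},\\
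h\,\tilde c_{K'}&\text{if only $K''$ is a leaf},\\
h\,(\tilde m_j-\tilde m_{j'})&\text{if $K'$ and $K''$ are the leaves $j$ and $j'$}.
\end{cases}
\]
In the last case we take $m_j=a^{\pm1}$ and $m_{j'}=b^{\pm1}$ on $\Gamma$, and let $\delta\subset\Gamma$ be a simple closed curve representing $m_jm_{j'}^{-1}$. Then $\tilde\delta=\tilde m_j-\tilde m_{j'}$, and the relation already holds on $\Gamma$. Applying the three rules successively, starting at the root, proves (i) and the first assertion of (ii).

Suppose that $t=t_n$ and $i=r$. For the word $[\cdots[[m_1,m_2],m_3],\dots,m_{r-1}]$, formula \eqref{eq:fox} gives $u=1$. The coefficient of $X_1\cdots X_{r-1}$ in the Magnus expansion of this word is also $1$. Inverting an entry of a bracket, or exchanging the two entries, changes the sign of both this coefficient and $u(1)$. Conjugation changes neither. For the word $\ell_r$ the coefficient is $\bar\mu(1\,2\cdots r)$, which completes (ii).

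For (iii), let $Q$ be the piece containing the opposite pair. All the homologies used above take place in $\Gamma\cup(E\setminus\Int Q)$. So $F$ misses the curve $\delta^+$ obtained by pushing $\delta$ off $\Gamma$. Since $a$ and $b$ bound disks on opposite sides of $\Gamma$, the Seifert matrix of $\Gamma$ in this basis has a single nonzero entry, which is off the diagonal and equals $\pm1$. Hence $\lk(\delta,\delta^+)=\pm1$.

For (iv), let $V$ be the solid torus containing the Bing pair $L_1\cup L_2$, and let $E'=E\setminus\Int V$. The group $\pi_1(E)$ is generated by $m_1$, $m_2$ and the image of $\pi_1(E')$. The relation $m_1=m_2$ kills $\mu=[a,b]$. The quotient of $\pi_1(E')$ by $\mu$ is the group of the link $L_3\cup\dots\cup L_r$. This link is trivial (or empty), so its group is generated by one meridian of each component. Choose meridians $m_3,\dots,m_r$ in $E'$ that represent these generators. The relations $m_1=\dots=m_r$ then make $\pi_1(E)$ cyclic, and it is infinite because $\phi$ factors through it.
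\end{proof}

\end{document}
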